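\documentclass[10pt,reqno,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Pp}{Proposition}[section]
\newtheorem{Thm}[Pp]{Theorem}
\newtheorem{Lm}[Pp]{Lemma}
\newtheorem*{Rone}{Assumption (R1)}
\newtheorem*{Rtwo}{Assumption (R2)}
\newtheorem*{Rthree}{Assumption (R3)}
\theoremstyle{definition}
\newtheorem*{Data}{Data (D)}
\newtheorem{Rm}[Pp]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\gS}{\nabla_{\mathbb{S}}}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}

\title[Hypocoercivity by velocity reversal]{Hypocoercivity by velocity reversal and application to the spherical velocity Langevin equation}
\author{Claude}
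\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grothaus and Stilgenbauer that the spherical velocity Langevin operator generates a contraction semigroup which converges to equilibrium exponentially fast. Reversing the velocity yields an identity between the solution at times $t$ and $2t$. One integration of this identity reduces exponential decay to the stationary inequality $\|f-\int f\,\dd\mu\|\le K\|Lf\|$, which we verify with a single test function. The semigroup is constructed by one energy estimate. No modified entropy, space-time Poincar\'e inequality, Gearhart--Pr\"uss theorem, hypoellipticity or perturbation theory is needed. The constants are explicit, and the potential is not assumed to be bounded from below.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In \cite{GS14} Grothaus and Stilgenbauer gave a version of the hypocoercivity method of Dolbeault, Mouhot and Schmeiser \cite{DMS15} that takes operator domains into account. They used it to prove their main theorem, \cite[Theo.~1.1]{GS14}, on the existence and exponential ergodicity of the spherical velocity Langevin semigroup. Their proof of decay uses a modified entropy, bounds for several auxiliary operators and weighted elliptic estimates from \cite{DMS15}. Their construction of the semigroup uses H\"ormander's theorem, a perturbation theorem and a localization of the potential. The purpose of this article is to prove the same theorem by elementary means.

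The process in question models fiber lay-down in the production of nonwovens. Its state space is $\M=\R^d\times\Sph$, where $d\ge2$ and $\Sph$ is the unit sphere in $\R^d$. It solves the Stratonovich equation
\begin{align*}
\dd x_t=\omega_t\,\dd t,\qquad
\dd\omega_t=(I-\omega_t\otimes\omega_t)\Big(-\frac{1}{d-1}\nabla V(x_t)\,\dd t+\sigma\circ\dd W_t\Big)
\end{align*}
with a potential $V$ and a $d$-dimensional Brownian motion $W$. Its Kolmogorov backward operator is
\begin{align}\label{eq:L}
L=S+X,\qquad S=\frac{\sigma^2}{2}\Delta_\Sph,\qquad X=\omega\cdot\nabla_x-\frac{1}{d-1}\nabla V\cdot\gS .
\end{align}
Here $\gS$ is the spherical gradient, viewed as a vector in $\R^d$, and $\Delta_\Sph$ is the Laplace--Beltrami operator. We write $\nu$ for the uniform probability measure on $\Sph$ and put $\mu=e^{-V}\dd x\otimes\nu$. Matrices carry the Frobenius norm.

Let us review the available proofs. The modified entropy was applied to the planar model in \cite{DKMS13}, and it remains the tool in the geometric treatments \cite{GM22} and \cite{GH26}. A second method for kinetic equations rests on space-time Poincar\'e inequalities, see \cite{AAMN24}, \cite{CLW23} and \cite{BLW24}. It requires solving a divergence equation with boundary conditions in time. The stationary inequality
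\begin{align}\label{eq:stationary}
\Big\|f-\int f\,\dd\mu\Big\|\le K\,\|Lf\|
\end{align}
is easier to prove. Bernard, Fathi, Levitt and Stoltz \cite{BFLS22} obtain it for Langevin type operators by Schur complements. The best constant $1/K$ is the singular value gap of Chatterjee \cite{Cha23}. In general, however, \eqref{eq:stationary} controls only time averages, as rotation on a circle shows. The simplest passage to exponential decay that we know of is due to Eberle and L\"orler \cite{EL26}. They prove \eqref{eq:stationary} for two independent copies of the process, deduce a resolvent bound on the imaginary axis, and apply Wei's quantitative Gearhart--Pr\"uss theorem \cite{Wei21}.

Our observation is that for the operator \eqref{eq:L}, Inequality \eqref{eq:stationary} itself gives exponential decay in a few lines. The reason is that $L$ is symmetric for the indefinite form $(f,Rg)$, where $Rg(x,\omega)=g(x,-\omega)$, and that $L$ damps the odd part of a function. This symmetry is well known for the classical Langevin operator, see \cite{HHS11}, and it also enters \cite{BFLS22}. The closest earlier use is by Sun \cite{Sun26}, who combines the same two facts to bound the resolvent near the imaginary axis and deduces polynomial decay of derivatives. That resolvent argument, joined to \eqref{eq:stationary} and the Gearhart--Pr\"uss theorem, offers another way to a criterion like Theorem \ref{thm:abstract} below. The proof given here stays in the time domain and uses only calculus. We have not seen it elsewhere.

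We now state the result. It contains \cite[Theo.~1.1]{GS14}, where $V$ is in addition assumed to be bounded from below.

\begin{Thm}\label{thm:main}
Let $d\ge2$ and $\sigma>0$. Suppose that the following holds for some constants $\Lambda>0$ and $c\ge0$.
\begin{itemize}
\item[(C1)] $V\in C^2(\R^d)$, and $m=e^{-V}\dd x$ is a probability measure.
\item[(C2)] $\Lambda\,\|\phi-\int\phi\,\dd m\|_{L^2(m)}^2\le\|\nabla\phi\|_{L^2(m)}^2$ for all $\phi\in C_c^\infty(\R^d)$.
\item[(C3)] $|\nabla^2V|\le c\,(1+|\nabla V|)$ on $\R^d$.
\end{itemize}
Then $(L,C_c^\infty(\M))$ has a closure in $L^2(\mu)$, which is the generator of a strongly continuous contraction semigroup $(T(t))_{t\ge0}$. For all $g\in L^2(\mu)$ and $t\ge0$,
\begin{align*}
\Big\|T(t)g-\int_\M g\,\dd\mu\Big\|_{L^2(\mu)}\le 2\,e^{-\kappa t}\,\Big\|g-\int_\M g\,\dd\mu\Big\|_{L^2(\mu)},
\end{align*}
where
\begin{align}\label{eq:constants}
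\kappa=\frac{\gamma}{12\,d^2N^2(1+\gamma)^2},\qquad
\gamma=\frac{(d-1)\sigma^2}{2},\qquad
N=4+\frac{3+12\,cd}{\sqrt\Lambda}.
\end{align}
\end{Thm}

Apart from basic facts on semigroups and Sobolev spaces, we quote only the Lumer--Phillips theorem and the spectral decomposition of $\Delta_\Sph$. The abstract theorem \cite[Theo.~2.18]{GS14}, which assumes no reflection symmetry, is neither used nor reproved. The proof has three parts:
\begin{itemize}
\item Deducing exponential decay from \eqref{eq:stationary}, see Section \ref{sec:abstract}. This replaces the modified entropy and its auxiliary operators.
\item Proving \eqref{eq:stationary} by testing against $\omega\cdot\nabla\phi(x)$, see Section \ref{sec:application}. The two elliptic facts needed there are known, and we prove them in full in the Appendix.
\item Constructing the semigroup, see Section \ref{sec:generation}. One argument covers all locally Lipschitz potentials, and hence both Theorem 4.2 and Theorem 4.7 of \cite{GS14}.
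\end{itemize}

\section{A hypocoercivity criterion for Kolmogorov backward operators with a reflection symmetry}\label{sec:abstract}

\noindent\textbf{Motivation.} A symmetric semigroup satisfies $\|T(t)g\|^2=(T(2t)g,g)$. So a bound on time integrals of $T(t)g$, which is what \eqref{eq:stationary} provides, gives a bound on time integrals of $\|T(t)g\|^2$. In the kinetic case the same identity holds for the form $(f,Rg)$. This form differs from the scalar product only on odd functions, and these are controlled by the dissipation.

\begin{Data} Throughout this section we fix the following objects.
\begin{itemize}
\item[(D1)] \textit{The Hilbert space:} $H$ is the real space $L^2(\mu)$ of a probability measure $\mu$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. We write $\mean f=(f,1)$.
\item[(D2)] \textit{The semigroup:} $(T(t))_{t\ge0}$ is a strongly continuous contraction semigroup on $H$ with generator $(L,D(L))$, and $D$ is a core for $L$.
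\item[(D3)] \textit{Invariance:} $\mean{Lf}=0$ for all $f\in D$.
\item[(D4)] \textit{The reflection:} $R:H\to H$ is linear and symmetric with $R^2=I$.
\end{itemize}
\end{Data}

Thus $R$ is an isometry, $f\mapsto f^-:=\frac12(f-Rf)$ is an orthogonal projection, and
\begin{align}\label{eq:split}
\|f\|^2=(f,Rf)+2\,\|f^-\|^2,\qquad f\in H.
\end{align}

\begin{Rone}[Symmetry]
$(Lf,Rg)=(f,RLg)$ for all $f,g\in D$.
\end{Rone}

\begin{Rtwo}[Damping of the odd part]
There is $\gamma>0$ such that $\gamma\,\|f^-\|^2\le-(Lf,f)$ for all $f\in D$.
\end{Rtwo}

\begin{Rthree}[Stationary inequality]
There is $K\in(0,\infty)$ such that $\|f-\mean f\|\le K\,\|Lf\|$ for all $f\in D$.
\end{Rthree}

All terms in (D3) and (R1)--(R3) are continuous in the graph norm, so these conditions extend from $D$ to $D(L)$.

\begin{Lm}\label{lm:doubling}
Assume (R1). Let $g\in D(L)$ and $g_s=T(s)g$. Then
\begin{align*}
(g_s,Rg_s)=(g_{2s},Rg),\qquad s\ge0.
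\end{align*}
\end{Lm}

\begin{proof}
On $[0,s]$ the function $r\mapsto(g_{s+r},Rg_{s-r})$ has derivative $(Lg_{s+r},Rg_{s-r})-(g_{s+r},RLg_{s-r})=0$.
\end{proof}

\begin{Thm}\label{thm:abstract}
Assume (D) and (R1)--(R3), and put $\tau=K+1/\gamma$. Then
\begin{align*}
\|T(t)g-\mean g\|\le2\,e^{-t/(6\tau)}\,\|g-\mean g\|,\qquad g\in H,\ t\ge0.
\end{align*}
\end{Thm}

\begin{proof}
By (D3) the semigroup preserves means. Hence $\|T(t)1-1\|^2=\|T(t)1\|^2-1\le0$, so it fixes the constants. By density it therefore suffices to treat $g\in D(L)$ with $\mean g=0$. Identity \eqref{eq:split}, Lemma \ref{lm:doubling} and (R2) give
\begin{align*}
\|g_s\|^2\le(g_{2s},Rg)-\frac1\gamma\,\frac{\dd}{\dd s}\|g_s\|^2 .
\end{align*}
Integrate over $[0,t]$. Since $\|g_s\|$ is nonincreasing, we obtain
\begin{align*}
t\,\|g_t\|^2\le\frac12\,(F,Rg)+\frac1\gamma\,\|g\|^2,\qquad F:=\int_0^{2t}g_s\,\dd s .
\end{align*}
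Now $F\in D(L)$ has mean zero and $LF=g_{2t}-g$. So (R3) yields $\|F\|\le2K\|g\|$, and thus $t\,\|g_t\|^2\le\tau\|g\|^2$. In particular $\|g_{4\tau}\|\le\frac12\|g\|$. Iterating, we get $\|g_t\|\le2^{-\lfloor t/(4\tau)\rfloor}\|g\|$, and the claim follows from $\log2>\frac23$.
\end{proof}

\begin{Rm}
Assumption (R3) is also necessary. Indeed, if $\|T(t)g\|\le\kappa_1e^{-\kappa_2t}\|g\|$ whenever $\mean g=0$, then $f-\mean f=-\int_0^\infty T(t)Lf\,\dd t$ for $f\in D$. So (R3) holds with $K=\kappa_1/\kappa_2$.
\end{Rm}

\section{Exponential convergence to equilibrium for the spherical velocity Langevin process}\label{sec:application}

From now on $L$ is the operator \eqref{eq:L} on $D=C_c^\infty(\M)$, the Hilbert space is $H=L^2(\M,\mu)$, and $\gamma$ and $N$ are as in \eqref{eq:constants}.

\subsection{Notation and formulas on the sphere}
We identify $L^2(m)$ with the subspace of $H$ of functions that do not depend on $\omega$. The orthogonal projection onto it is $Pf=\int_\Sph f\,\dd\nu$.

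The spherical harmonics form an orthonormal basis of $L^2(\nu)$ consisting of smooth eigenfunctions of $-\Delta_\Sph$. The kernel consists of the constants, and the smallest positive eigenvalue is $d-1$. Moreover,
\begin{align}\label{eq:moments}
\Delta_\Sph\,\omega=-(d-1)\,\omega,\qquad\int_\Sph\omega\,\dd\nu=0,\qquad\int_\Sph\omega\otimes\omega\,\dd\nu=\frac1d\,I .
\end{align}
For $z\in\R^d$ we have $\gS(z\cdot\omega)=(I-\omega\otimes\omega)z$. So Green's formula gives
\begin{align}\label{eq:green}
\frac1{d-1}\int_\Sph z\cdot\gS h\,\dd\nu=\int_\Sph(z\cdot\omega)\,h\,\dd\nu,\qquad h\in C^\infty(\Sph).
\end{align}

\subsection{Verification of the data (D)}

\begin{Lm}\label{lm:basic}
Let $V$ be locally Lipschitz continuous. Then $(S,D)$ is symmetric and $(X,D)$ is antisymmetric in $H$. Every $f\in D$ satisfies $\int_\M Lf\,\dd\mu=0$ and
\begin{align}\label{eq:dissipation}
-(Lf,f)=\frac{\sigma^2}{2}\,\|\gS f\|^2\ge\gamma\,\|f-Pf\|^2 .
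\end{align}
\end{Lm}

\begin{proof}
Green's formula gives $(Sf,g)=-\frac{\sigma^2}2(\gS f,\gS g)$ and $\int Sf\,\dd\mu=0$. Integration by parts in $x$ gives $\int\omega\cdot\nabla_xf\,\dd\mu=\int(\omega\cdot\nabla V)f\,\dd\mu$. So $\int Xf\,\dd\mu=0$ by \eqref{eq:green}. Applied to a product $fg$, this shows that $X$ is antisymmetric. The inequality in \eqref{eq:dissipation} is the spectral gap of $\Delta_\Sph$, integrated over $x$.
\end{proof}

Under (C1) we thus have (D1) and (D3). For (D4) we take $Rf(x,\omega)=f(x,-\omega)$. Condition (D2) is Theorem \ref{thm:generation} below.

\subsection{Verification of the conditions (R1)--(R3)}

\begin{Pp}\label{pp:R12}
Assume (C1). Then (R1) and (R2) hold.
\end{Pp}

\begin{proof}
On $D$ we have $SR=RS$ and $XR=-RX$. Hence $(Lf,Rg)=(f,(S-X)Rg)=(f,RLg)$. Since $f^-=(f-Pf)^-$, we have $\|f^-\|\le\|f-Pf\|$, and (R2) follows from \eqref{eq:dissipation}.
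\end{proof}

For (R3) we use the operator $G=\Delta-\nabla V\cdot\nabla$ on $C_c^\infty(\R^d)$. The test function below is the usual one in $L^2$-hypocoercivity, compare \cite{DMS15}, \cite{BFLS22} and \cite{CLW23}. Here it is needed only for a fixed $f\in D$, with no time or frequency variable.

\begin{Pp}\label{pp:R3}
Assume (C1)--(C3) and put $M=(1+\gamma)\,dN$. Then (R3) holds with $K=2dN+(1+M)^2/\gamma$.
\end{Pp}

\begin{proof}
For $\phi\in C_c^\infty(\R^d)$ let $\psi=\omega\cdot\nabla\phi\in D$. Then
\begin{align*}
X\psi=\omega\cdot\nabla^2\phi\,\omega-\frac1{d-1}\,\nabla V\cdot(I-\omega\otimes\omega)\nabla\phi .
\end{align*}
By \eqref{eq:moments} we have $S\psi=-\gamma\psi$, $P\psi=0$ and $PX\psi=\frac1dG\phi$. By Lemma \ref{lm:apriori}, both $\|\psi\|$ and $\|X\psi\|$ are at most $N\|G\phi\|$.

Let $f\in D$ and write $f-\mean f=u+h$ with $u=Pf-\mean f$ and $h=f-Pf$. Since $\mean{G\phi}=0$, Lemma \ref{lm:basic} gives
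\begin{align*}
-(Lf,\psi)=(f,\gamma\psi+X\psi)=\frac1d\,(u,G\phi)+(h,\gamma\psi+X\psi).
\end{align*}
Therefore $|(u,G\phi)|\le\big(dN\|Lf\|+M\|h\|\big)\|G\phi\|$. By Lemma \ref{lm:density} we may let $G\phi$ tend to $u$, which shows
\begin{align*}
\|u\|\le dN\,\|Lf\|+M\,\|h\| .
\end{align*}
Put $y=\|f-\mean f\|$. From \eqref{eq:dissipation} and $\mean{Lf}=0$ we get $\gamma\|h\|^2\le y\,\|Lf\|$. Hence
\begin{align*}
y\le dN\,\|Lf\|+(1+M)\,\|h\|\le dN\,\|Lf\|+\frac y2+\frac{(1+M)^2}{2\gamma}\,\|Lf\| ,
\end{align*}
that is, $y\le K\|Lf\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:generation} provides the semigroup. By Propositions \ref{pp:R12} and \ref{pp:R3}, Theorem \ref{thm:abstract} applies to it. As $M\ge8$, we have $\gamma\tau\le2M+(1+M)^2+1\le2M^2$. So $1/(6\tau)\ge\gamma/(12M^2)=\kappa$.
\end{proof}

\section{Essential m-dissipativity of the generator}\label{sec:generation}

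We use the Lumer--Phillips theorem in the following form, see \cite[Prop.~II.3.14, Theo.~II.3.15]{EN00}. Let $(L,D)$ be densely defined on a Hilbert space, with $(Lf,f)\le0$ on $D$ and $(I-L)(D)$ dense. Then $(L,D)$ is closable and its closure generates a strongly continuous contraction semigroup.

The cut-off argument below comes from \cite[Prop.~5.5]{HN05}. Conjugating by $e^{-V/2}$ and controlling the force by the diffusion is done in \cite{CG10} and \cite[Sec.~4]{GS14}. We combine both steps with a smoothing in the manner of Friedrichs, so that no regularity theorem is required. Fix $\chi_k\in C_c^\infty(\R^d)$, $k\in\mathbb N$, with $0\le\chi_k\le1$, $\chi_k\to1$ pointwise and $\|\nabla\chi_k\|_\infty\to0$.

\begin{Thm}\label{thm:generation}
Let $\sigma>0$ and let $V$ be locally Lipschitz continuous. Then $(L,C_c^\infty(\M))$ is closable in $L^2(\mu)$, and its closure generates a strongly continuous contraction semigroup.
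\end{Thm}

\begin{proof}
By \eqref{eq:dissipation} it suffices to show that any $f\in L^2(\mu)$ with
\begin{align}\label{eq:orthogonal}
(f,(I-L)\psi)=0\qquad\text{for all }\psi\in D
\end{align}
vanishes. Equation \eqref{eq:orthogonal} extends to $\psi=a(x)Y(\omega)$, where $a$ is Lipschitz with compact support and $Y$ is smooth. Indeed, the mollifications of $a$ converge in $H^1(\R^d)$, and $L$ is of first order in $x$ with locally bounded coefficients.

Let $(\cdot,\cdot)_0$ and $\|\cdot\|_0$ refer to $L^2(\dd x\otimes\nu)$. Fix $k$ and set
\begin{align*}
v=e^{-V/2}\chi_kf,\qquad w=e^{-V/2}(\omega\cdot\nabla\chi_k)f,\qquad
B=\frac12\,\omega\cdot\nabla V-\frac1{d-1}\,\nabla V\cdot\gS .
\end{align*}
Let $J$ be convolution in $x$ with an even, nonnegative mollifier of radius $\varepsilon\le1$. Let $\Pi$ be the orthogonal projection in $\omega$ onto the spherical harmonics of degree at most $n$. These are symmetric contractions of $L^2(\dd x\otimes\nu)$ which commute with each other, with $S$ and with $\nabla_x$. The function $\eta=\Pi J^2v$ is a finite sum of spherical harmonics with coefficients in $C_c^\infty(\R^d)$. So we may insert $\psi=\chi_ke^{V/2}\eta$ into \eqref{eq:orthogonal}, which gives
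\begin{align}\label{eq:energy}
(v-w,\eta)_0=(v,\omega\cdot\nabla_x\eta)_0+(v,S\eta)_0+(v,B\eta)_0 .
\end{align}
Since $\gS\eta=J\,\gS\Pi Jv$, we have
\begin{align*}
(v,S\eta)_0=-\frac{\sigma^2}2\,\|\gS\Pi Jv\|_0^2\le-\frac{\sigma^2}2\,\|\gS\eta\|_0^2 .
\end{align*}
Formula \eqref{eq:green}, applied to $\eta^2$, shows $(\eta,B\eta)_0=0$. Let $C$ be the essential supremum of $|\nabla V|$ on the $1$-neighbourhood of $\operatorname{supp}\chi_k$. Then
\begin{align*}
(v,B\eta)_0=(v-\eta,B\eta)_0\le C\,\|v-\eta\|_0\big(\|v\|_0+\|\gS\eta\|_0\big).
\end{align*}
Insert both bounds into \eqref{eq:energy}. Young's inequality removes $\gS\eta$ and leaves
\begin{align*}
(v-w,\eta)_0\le(v,\omega\cdot\nabla_x\eta)_0+C\,\|v\|_0\|v-\eta\|_0+\frac{C^2}{2\sigma^2}\,\|v-\eta\|_0^2 .
\end{align*}
First let $n\to\infty$. Then $\eta\to J^2v$ and $\nabla_x\eta\to\nabla_xJ^2v$ in $L^2(\dd x\otimes\nu)$. So the first term on the right tends to $(Jv,\omega\cdot\nabla_xJv)_0=0$. Next let $\varepsilon\to0$. Then $J^2v\to v$, and we arrive at $(v-w,v)_0\le0$. Consequently,
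\begin{align*}
\|\chi_kf\|=\|v\|_0\le\|w\|_0\le\|\nabla\chi_k\|_\infty\,\|f\| .
\end{align*}
Letting $k\to\infty$ gives $f=0$.
\end{proof}

\section{Appendix}

It remains to prove the two facts about $G=\Delta-\nabla V\cdot\nabla$ used in Proposition \ref{pp:R3}. Norms and scalar products are those of $L^2(m)$. Integration by parts gives $(G\phi,\zeta)=-(\nabla\phi,\nabla\zeta)$ for $\phi\in C_c^\infty(\R^d)$ and $\zeta\in H^1_{\mathrm{loc}}(\R^d)$. In particular, $\mean{G\phi}=0$.

The first lemma is a form of the elliptic estimate in \cite[Sec.~2]{DMS15}. We follow the known short route, which combines Bochner's identity with a weighted inequality from the appendix of \cite{Vil09}, compare \cite{CLW23} and \cite{BFLS22}.

\begin{Lm}\label{lm:apriori}
Assume (C1)--(C3). Then every $\phi\in C_c^\infty(\R^d)$ satisfies
\begin{align*}
\|\nabla\phi\|+\big\||\nabla V|\,\nabla\phi\big\|+\|\nabla^2\phi\|\le N\,\|G\phi\| .
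\end{align*}
\end{Lm}

\begin{proof}
Call the three terms on the left $p$, $q$, $r$, and their sum $s$. By (C2) we have $p^2=-(G\phi,\phi-\mean\phi)\le\Lambda^{-1/2}p\,\|G\phi\|$, so $p\le\Lambda^{-1/2}\|G\phi\|$. By (C3) we have $\int|\nabla^2V|\,|\nabla\phi|^2\,\dd m\le cp(p+q)\le cps$. Taking the scalar product of $\nabla G\phi=G\nabla\phi-\nabla^2V\,\nabla\phi$ with $\nabla\phi$ gives
\begin{align*}
r^2=\|G\phi\|^2-\int\nabla\phi\cdot\nabla^2V\,\nabla\phi\,\dd m\le\|G\phi\|^2+cps .
\end{align*}
Since $e^{-V}\nabla V=-\nabla e^{-V}$ and $|\Delta V|\le\sqrt d\,|\nabla^2V|$, integration by parts gives
\begin{align*}
q^2=\int\operatorname{div}\big(|\nabla\phi|^2\,\nabla V\big)\,\dd m\le\sqrt d\,cps+2qr .
\end{align*}
Hence $q^2\le2\sqrt d\,cps+4r^2$. As $5+2\sqrt d\le4d$, these bounds add up to
\begin{align*}
s^2\le3\,(p^2+q^2+r^2)\le15\,\|G\phi\|^2+(3+12\,cd)\,ps .
\end{align*}
Thus $s\le4\|G\phi\|+(3+12\,cd)\,p\le N\|G\phi\|$.
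\end{proof}

The second lemma is the classical $L^2$-Liouville property, with its usual proof by Caccioppoli's inequality.

\begin{Lm}\label{lm:density}
Assume (C1). Then $G(C_c^\infty(\R^d))$ is dense in $\{u\in L^2(m)\mid\mean u=0\}$.
\end{Lm}

\begin{proof}
Let $u\in L^2(m)$ be orthogonal to $G(C_c^\infty(\R^d))$. We must show that $u$ is constant. The function $v=e^{-V}u\in L^2_{\mathrm{loc}}(\R^d)$ satisfies $\Delta v=-\operatorname{div}(v\nabla V)$ in the sense of distributions. For every $\chi\in C_c^\infty(\R^d)$ this implies $(I-\Delta)(\chi v)\in H^{-1}(\R^d)$, and so $\chi v\in H^1(\R^d)$ by the Fourier transform. Thus $u\in H^1_{\mathrm{loc}}(\R^d)$, and $\int\nabla u\cdot\nabla\phi\,\dd m=0$ for all compactly supported $\phi\in H^1(\R^d)$. With $\chi_k$ as in Section \ref{sec:generation}, the choice $\phi=\chi_k^2u$ yields $\|\chi_k\nabla u\|\le2\,\|u\nabla\chi_k\|\to0$. Hence $\nabla u=0$.
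\end{proof}

\end{document}
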